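\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\let\leq=\leqslant
\let\geq=\geqslant
\numberwithin{equation}{section}

\begin{document}

\title[Arbitrary groups of automorphisms of soluble groups]{On finite soluble groups with arbitrary groups of automorphisms and a problem of Thompson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let an arbitrary finite group $A\ne1$ act on a finite soluble group $G$, and let $\sigma$ be a set of primes. Suppose that the fixed-point subgroups of $A$ in the invariant elementary abelian $\sigma$-sections of $G$ have rank at most $r$. It is proved that $G$ has a subgroup of index bounded in terms of $|A|$ and $r$ with a normal series in which $O(\log|A|)$ factors are nilpotent $\sigma$-groups and the others are $\sigma'$-groups. As a consequence, Thompson's problem on the $p$-length of a $p$-soluble group acted on by a $p$-group is solved for all primes, including $p=2$. It is also proved that for nilpotent $A$ the Fitting height of $G$ exceeds that of $C_G(A)$ by at most a constant times the composition length of $A$, provided only that $|A|$ is coprime to $|C_G(A)|$.
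\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $A$ act by automorphisms on a finite soluble group $G$. If $A$ has few fixed points, then the Fitting height $h(G)$ is expected to be small. In this paper we prove a form of this principle that holds for every group $A$, requires no coprimeness, and applies to each set of primes separately.

Let $\alpha(A)$ denote the number of prime factors of $|A|$ counted with multiplicities. When $A$ is soluble and $(|A|,|G|)=1$, Thompson \cite{tho} bounded $h(G)$ in terms of $\alpha(A)$ and $h(C_G(A))$, and Turull \cite{tur} obtained the inequality
\begin{equation}\label{e-tur}
h(G)\leq h(C_G(A))+2\alpha(A).
\end{equation}
Under the same assumptions Hartley and Isaacs \cite{hi} found a subgroup of Fitting height at most $2\alpha(A)+1$ whose index is bounded in terms of $|A|$ and $|C_G(A)|$. A version with the rank of $C_G(A)$ in place of its order is due to Khukhro and Mazurov \cite{km}.

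Much less is known without coprimeness. Dade \cite{dade} gave an exponential bound for $h(G)$ in terms of $\alpha(A)$ when $A$ is nilpotent and $C_G(A)=1$, and Jabara \cite{jab} gave a quadratic one when $A$ is also cyclic. For cyclic $A$, a bound in terms of $|A|$ and $|C_G(A)|$ was found by Hartley and Turau \cite{ht} for prime-power order, by Hartley and by Khukhro for order $p^aq^b$ (see \cite{kh15}), and by Khukhro \cite{kh25} in general. For nilpotent $A$ satisfying various additional conditions, G\"ulo\u{g}lu and Ercan \cite{ge} bounded $h(G)$ linearly in terms of $\alpha(A)$ and the number of trivial $A$-composition factors of $G$. For non-nilpotent $A$, even the condition $C_G(A)=1$ does not restrict $h(G)$, by the examples of Bell and Hartley \cite{bh}. A theorem about arbitrary $A$ must therefore take into account the fixed points in sections of $G$.

A hypothesis of this kind occurs in a problem of Thompson. Suppose that a $p$-group $A$ acts on a finite $p$-soluble group $G$ and has no non-trivial fixed points on the $A$-invariant $p'$-sections. Is the $p$-length of $G$ bounded in terms of $|A|$? In 1973 Rae \cite{rae} and Hartley and Rae \cite{hr} proved this when $p$ is odd or $A$ is cyclic. For cyclic $A$, Khukhro \cite{kh15} allowed $m$ fixed points on each invariant elementary abelian $p'$-section and bounded the $p$-length in terms of $|A|$ and $m$. He asked whether some subgroup of bounded index has $p$-length bounded in terms of $\alpha(A)$ alone.

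For a set of primes $\sigma$, consider the normal series of a finite soluble group $G$ in which every factor is either a nilpotent $\sigma$-group or a $\sigma'$-group. Let $h_\sigma(G)$ be the least possible number of factors of the first kind. Thus $h_\sigma(G)$ is the $p$-length if $\sigma=\{p\}$, and the Fitting height if $\sigma$ consists of all primes. A finite group has rank at most $r$ if each of its subgroups is $r$-generated. We write ``$(a,b,\dots)$-bounded'' for ``bounded above in terms of $a,b,\dots$ only''. In all the statements $c$ denotes a sufficiently large absolute constant.

\begin{theorem}\label{t1}
Let a finite group $A\ne1$ act on a finite soluble group $G$, and let $\sigma$ be a set of primes. Suppose that $C_W(A)$ has rank at most $r$ for every $A$-invariant elementary abelian $\sigma$-section $W$ of $G$. Then $G$ has a characteristic subgroup $H$ of $(|A|,r)$-bounded index such that $h_\sigma(H)\leq c\log_2|A|$. If $A$ is nilpotent, then $\log_2|A|$ can be replaced by $\alpha(A)$. If $r=0$, then one can take $H=G$.
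\end{theorem}

Nothing is assumed here about the fixed points on $\sigma'$-sections, and this freedom is used in both of our applications. The first one solves Thompson's problem for all primes, and answers Khukhro's question for all $p$-groups of automorphisms.

\begin{corollary}\label{c1}
Let a group $A$ of order $p^n>1$ act on a finite $p$-soluble group $G$ with at most $m$ fixed points on each $A$-invariant elementary abelian $p'$-section. Then $G$ has a characteristic soluble subgroup of $(p^n,m)$-bounded index whose Fitting height, and hence $p$-length, is at most $cn$. If $m=1$, then $G$ itself is soluble and $h(G)\leq cn$.
\end{corollary}

The classification of finite simple groups is used in this paper only for reducing Corollary~\ref{c1} to soluble groups. For $p=2$ the Feit--Thompson theorem is sufficient.

The second application is a common generalization, for nilpotent $A$, of Thompson's coprime theorem and Dade's fixed-point-free theorem.

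\begin{theorem}\label{t2}
Let a finite nilpotent group $A$ act on a finite soluble group $G$.
\begin{itemize}
\item[\rm (a)] If $(|A|,|C_G(A)|)=1$, then $h(G)\leq h(C_G(A))+c\,\alpha(A)$.
\item[\rm (b)] If the Sylow $p$-subgroups of $C_G(A)$ have rank at most $r$ for each prime $p$ dividing $|A|$, then $h(G)$ is bounded in terms of $|A|$, $r$, and $h(C_G(A))$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{c2}
Let $A$ be a finite nilpotent subgroup of a periodic locally soluble group $G$. Suppose that for each prime $p$ dividing $|A|$ the finite $p$-subgroups of $C_G(A)$ have bounded rank. If $C_G(A)$ has a finite normal series with locally nilpotent factors, then so does $G$.
\end{corollary}

\begin{remark}
Some condition at the primes dividing $|A|$ is necessary in Theorem~\ref{t2}. For any finite soluble group $H$, the regular wreath product $C_p\wr H$ has an inner automorphism of order dividing $p$ whose centralizer is the abelian base group.
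\end{remark}

\begin{remark}
The order of growth of the bounds in Theorem~\ref{t1} is best possible, since a group of order $p^n$ can act fixed-point-freely on a soluble $p'$-group of Fitting height $n$ (see \cite{gro}). But our constant $c$ is very large. In particular, we do not obtain the conjectured inequality $h(G)\leq\alpha(A)$ for nilpotent $A$ with $C_G(A)=1$.
\end{remark}

As in the work of Hartley and Isaacs, the index is bounded by finding chief factors in which the fixed points account for a definite proportion of the dimension. Since invariant Sylow subgroups are not available, we find these factors by an extremal argument. We choose a subgroup of $GA$ that has large average intersection with the conjugates of $A$, while the quotient by its core is still high. The required chief factor is then extracted from the action on the cosets of this subgroup.

\section{Preliminaries}

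In this section all groups are finite. Actions are on the right and need not be faithful. We write $F_j(H)$ for the terms of the Fitting series, and $\gamma_\infty(H)$ for the last term of the lower central series. The soluble groups with $h_\sigma\leq i$ form a class closed under subgroups, quotients, and normal products.

\begin{lemma}\label{l-series}
Let $K$ be a soluble group. For $i\geq0$ let $R_i$ be the smallest normal subgroup with $h_\sigma(K/R_i)\leq i$. Then $R_i$ has no non-trivial $\sigma'$-quotients, $R_i/R_{i+1}$ has a normal $q$-complement for every $q\in\sigma$, and $[R_{i+1},R_i]=R_{i+1}$.
\end{lemma}

\begin{proof}
The first assertion is clear. A group has normal $q$-complements for all $q\in\sigma$ exactly when it is an extension of a $\sigma'$-group by a nilpotent $\sigma$-group. The group $K/R_{i+1}$ has a normal subgroup of this kind with quotient satisfying $h_\sigma\leq i$, and this subgroup contains $R_i/R_{i+1}$. Having a normal $q$-complement is preserved by central extensions. Hence $h_\sigma(R_i/[R_{i+1},R_i])\leq1$, which gives the last assertion.
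\end{proof}

If $N_0\geq N_1\geq\dots\geq N_j$ and $[N_{i+1},N_i]=N_{i+1}$ for all $i$, then $N_{i+1}\leq\gamma_\infty(N_i)$. Therefore
\begin{equation}\label{e-chain}
\text{$N_j$ has trivial image in every quotient of $N_0$ of Fitting height at most $j$.}
\end{equation}

The next two lemmas are known. For the second, compare \cite{isa73}.

\begin{lemma}\label{l-orbit}
Let $V$ be an irreducible module for a group $\Gamma$, let $V_0$ be a subspace, and let $0\ne u\in V$. The proportion of elements $g\in\Gamma$ with $ug\in V_0$ is at most $\dim V_0/\dim V$.
\end{lemma}

\begin{proof}
Choose a basis of $V$ of the form $ug_1,\dots,ug_d$. For each $g$, at most $\dim V_0$ of the vectors $ug_ig$ lie in $V_0$. Now average over $g$.
\end{proof}

When an element $x$ acts on a finite abelian group $Y$, we put
$$
\|x\|=\log_2|Y:C_Y(x)|.
$$
This number is invariant under conjugation and does not increase on passing to powers of $x$ or to invariant sections of $Y$. We also have $\|[x,y]\|\leq2\|y\|$.

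\begin{lemma}\label{l-char}
Let $X$ be a vector space over an algebraically closed field of characteristic $q$. Let $E\leq GL(X)$ be a nilpotent $q'$-group of class at most $2$ for which $X$ is a homogeneous module, and put $Y=E/Z(E)$. Let $b$ be a $q'$-element normalizing $E$, and let $\beta$ be the Brauer character of an $E\langle b\rangle$-submodule of $X$. Then $|\beta(b)|\leq2^{-\|b\|/2}\beta(1)$.
\end{lemma}

\begin{proof}
Since $E\langle b\rangle$ is a $q'$-group, we can assume that $\beta$ is an ordinary irreducible character. Its restriction to $E$ is faithful and homogeneous, and is irreducible because $E\langle b\rangle/E$ is cyclic. Thus $\beta(1)^2=|Y|$, and a transversal of $Z(E)$ in $E$ is represented by a basis of the full matrix algebra. Conjugation by $b$ has trace $|\beta(b)|^2$ on this algebra and permutes the basis up to roots of unity. Hence $|\beta(b)|^2\leq|C_Y(b)|$.
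\end{proof}

In the following lemma we use a familiar argument about linear groups generated by elements with large fixed-point subspaces.

\begin{lemma}\label{l-rank}
Let a soluble group $H$ act faithfully on an abelian group $Y$, and let $x\in H\setminus F_j(H)$, where $j\geq2$. Then $\|x\|\geq2^{j/2-3}$. If $x$ is a $p$-element for a prime $p$, then also $\|x\|\geq(p-1)/4$.
\end{lemma}

\begin{proof}
The normal closure of $x$ has Fitting height at least $j+1$, and the common centralizer of the $H$-composition factors of $Y$ is nilpotent. So the normal closure induces a group of Fitting height at least $j$ on one of these factors. We extend the field to its algebraic closure and apply Clifford's theorem. This gives an irreducible soluble group $N\leq GL(U)$ with $h(N)\geq j$, generated by images $y$ of conjugates of $x$. These generators satisfy $\dim[U,y]\leq\|x\|$. We claim that
$$
\dim U\leq4\|x\|.
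$$

If $N$ is imprimitive, choose a system of imprimitivity that $N$ permutes primitively. A non-trivial element of a primitive soluble permutation group moves at least half of the points. So some generator $y$ moves at least half of the blocks, whence $\dim[U,y]\geq\dim U/4$.

If $N$ is primitive, then its abelian normal subgroups are scalar, so that $F=F_1(N)$ has class at most $2$ and scalar centre. Any element $1\ne f\in F$ is either scalar or conjugate to $\zeta f$ for a scalar $\zeta\ne1$. In both cases $\dim[U,f]\geq\dim U/2$. Since $C_N(F)\leq F$, a generator $y\ne1$ either lies in $F$ or has a non-trivial commutator with an element of $F$. Again $\dim[U,y]\geq\dim U/4$, and the claim is proved.

A completely reducible soluble linear group of degree $d$ has derived length at most $2\log_2(2d)$; see \cite[\S\,3]{mw}. Hence $j\leq2\log_2(8\|x\|)$, which is the first assertion.

If $x$ is a $p$-element, then $N$ is not nilpotent and is generated by $p$-elements, so its Sylow $p$-subgroups are not normal. By the Fong--Swan theorem $N$ has a faithful complex character of degree $\dim U$. By It\^o's theorem \cite[Ch.~14]{isa76}, a soluble complex linear group of degree less than $p-1$ has a normal Sylow $p$-subgroup. Thus $p-1\leq\dim U\leq4\|x\|$.
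\end{proof}

\section{Arbitrary groups of automorphisms}

Throughout this section a finite group $A\ne1$ acts on a finite soluble group $G$, and $\Gamma=GA$ is the semidirect product. For a module $V$ of a finite group $B$, let $\tau_B(V)$ be the number of its trivial composition factors. We call a chief factor $W$ of $\Gamma$ lying in $G$ \emph{rich} if
$$
\tau_A(W)\geq\frac{\dim W}{4|A|^3},
$$
where $W$ is regarded as a module over the prime field. For subgroups $B$ of conjugates of $A$ we define the weight
$$
w(B)=\begin{cases}2^{\alpha(B)}&\text{if $A$ is nilpotent,}\\ |B|&\text{otherwise.}\end{cases}
$$
Then $1\leq w(B)\leq w(A)\leq|A|$, and $w(D)\leq w(B)/2$ whenever $D<B$.

The main part of the proof of Theorem~\ref{t1} is the following proposition.

\begin{proposition}\label{p1}
There is an absolute constant $c_0$ with the following property. If $K\leq G$ is a normal subgroup of $\Gamma$ that centralizes every rich chief $\sigma$-factor, then $h_\sigma(K)\leq c_0\log_2w(A)$.
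\end{proposition}

For a subgroup $T\leq\Gamma$ put
$$
\Psi(T)=\frac1{|\Gamma|}\sum_{g\in\Gamma}w(A^g\cap T).
$$
This function is monotone and invariant under conjugation, and $1\leq\Psi(T)\leq w(A)$.

We shall use the following notation whenever a subgroup $S\leq\Gamma$ acts on a finite abelian group $Y$. Let $Z=C_S(Y)$, let $H$ be the image of $S\cap G$ in $S/Z$, and let
$$
S_j=C_S\bigl(H/F_{j-1}(H)\bigr)\qquad(j\geq1).
$$
Then $Z\leq S_1\leq S_2\leq\cdots$ are normal subgroups of $S$, and $S_j=S$ for large $j$. Moreover,
\begin{equation}\label{e-height}
h\bigl((S_j\cap G)Z/Z\bigr)\leq j.
\end{equation}

\begin{lemma}\label{l-count}
There is an absolute constant $J\geq12$, an integer, such that the following holds in this notation. Let $j>J$, and let $B\leq S$ be contained in a conjugate of $A$.
\begin{itemize}
\item[\rm (a)] Suppose that $B$ acts on a finite set $\Omega$ so that each $b\in B$ fixes at most $2^{-\|b\|}|\Omega|$ points. Then the proportion of points $\omega$ whose stabilizers satisfy $B_\omega\not\leq S_{j-1}$ and $w(B_\omega)\geq2^{-5j}w(B)$ is at most $2^{-5j}$.
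\item[\rm (b)] Suppose that $D=B\cap Z$ coincides with $B\cap S_3$ and that $w(D)\geq2^{-5j}w(B)$. Then the sum of $2^{-\|b\|/2}$ over the cosets $bD\in B/D$ with $b\notin S_{j-1}$ is at most $2^{-5j}$.
\end{itemize}
\end{lemma}

\begin{proof}
If $b\notin S_{j-1}$, then $[x,b]\notin F_{j-2}(H)$ for some $x\in H$. By Lemma~\ref{l-rank},
$$
\|b\|\geq a_j:=2^{j/2-5}.
$$
First let $w$ be the order. Each of the points in (a) is fixed by at least $2^{-5j-1}|B|$ elements of $B\setminus S_{j-1}$. Double counting shows that the proportion of these points is at most $2^{5j+1-a_j}$. The sum in (b) is at most $2^{5j-a_j/2}$.

Now let $A$ be nilpotent, so that $S$ is soluble. Since $F_2(S/Z)\leq S_3/Z$, Lemma~\ref{l-rank} gives $\|b\|\geq(p-1)/4$ for every $p$-element $b\in S\setminus S_3$. Put $a_{j,p}=\max\{a_j,(p-1)/4\}$.

For each of the points $\omega$ in (a) there is a prime $p$ such that the Sylow $p$-subgroup $P$ of $B$ satisfies $P_\omega\not\leq S_{j-1}$. Here $|P:P_\omega|\leq p^{5j}$. Double counting in each $P$ bounds the proportion in (a) by $\sum_p2p^{5j}2^{-a_{j,p}}$.

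In (b), sort the elements $bD$ by the largest prime $p$ dividing their order. As $B/D$ is nilpotent and $\alpha(B/D)\leq5j$, at most $p^{5j}$ elements correspond to a given $p$. For each of them some power of $b$ is a $p$-element outside $D$, and hence outside $S_3$. So the sum is at most $\sum_pp^{5j}2^{-a_{j,p}/2}$.

Both sums over $p$ are at most
$$
2^{1-a_j/4}\sum_pp^{5j}2^{-(p-1)/16}\leq2^{O(j\log j)-a_j/4}.
$$
Since $a_j$ grows exponentially, all these bounds are less than $2^{-5j}$ for large $j$.
\end{proof}

We fix this value of $J$. The next lemma says that a subgroup $T$ can be replaced by a smaller subgroup $T^\circ$ with little change in $\Psi$, unless $\Psi$ is noticeably larger on one of the $S_j$.

\begin{lemma}\label{l-step}
Let $T\leq\Gamma$, and let $Q$ and $L$ be normal subgroups of $\Gamma$ such that
$$
[Q,L]=Q\not\leq T\qquad\text{and}\qquad[Q',Q]\leq T.
$$
Put $S=TQ$ and $T^\circ=\bigcap_{x\in Q}T^x$. Then $S$ acts on a finite abelian group $Y$ in such a way that $T^\circ Q\leq Z$, $L\not\leq Z$, and for every integer $I\geq J$
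\begin{equation}\label{e-step}
\Psi(T)\leq\frac78\Psi(S_I)+\frac18\Psi(T^\circ)+\sum_{j>I}2^{1-5j}\Psi(S_j).
\end{equation}
\end{lemma}

\begin{proof}
The group $S$ acts with kernel $T^\circ$ on the set $\Omega$ of cosets of $T$ in $S$. The image $\bar Q$ of $Q$ is transitive and has class at most $2$. Its centre is semiregular, and so is $Y_2=\bar Q'$. Let $Y_1$ be the regular abelian group induced by $Q$ on the set of $Y_2$-orbits. Since $\bar Q$ is nilpotent and $|\Omega|>1$, we have $Y_1\ne1$.

Let $S$ act on $Y=Y_1\times Y_2$ by conjugation. Clearly, $T^\circ Q\leq Z$. As $Y_1$ is a non-trivial quotient of $Q=[Q,L]$, we have $L\not\leq Z$.

An element $s\in S$ stabilizes at most $|C_{Y_1}(s)|$ of the $Y_2$-orbits, and fixes at most $|C_{Y_2}(s)|$ points in each of them. Since $|\Omega|=|Y|$, it fixes at most $2^{-\|s\|}|\Omega|$ points.

Furthermore, every $s\in S\setminus T^\circ$ moves at least a quarter of the points. This is clear if $s$ centralizes $\bar Q$. Otherwise $y=[x,s]\ne1$ for some $x\in\bar Q$. Either $y$ is central in $\bar Q$ and has no fixed points, or $y$ is conjugate to $yz$ with $1\ne z\in Y_2$, and then $y$ and $yz$ have no common fixed points. In both cases $y$ moves at least half of the points, which proves our assertion.

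Fix $g\in\Gamma$ and put $B=A^g\cap S$ and $B_j=A^g\cap S_j$. We estimate the average of $w(B_\omega)$ over $\omega\in\Omega$. For each $\omega$, either $B_\omega=(B_I)_\omega$, or $B_\omega=(B_j)_\omega\not\leq S_{j-1}$ for some $j>I$.

The average of $w((B_I)_\omega)$ is equal to $w(B_I)$ if $B_I\leq T^\circ$. Otherwise it is at most $\frac78w(B_I)$, because $B_I$ moves at least a quarter of the points. So the points of the first kind contribute at most $\frac78w(B_I)+\frac18w(A^g\cap T^\circ)$.

For a given $j>I$, the points of the second kind with $w(B_\omega)<2^{-5j}w(B_j)$ contribute at most $2^{-5j}w(B_j)$. So do the remaining ones, by Lemma~\ref{l-count}(a) applied to $B_j$.

Finally, we average over $g$. The point stabilizers in $S$ are conjugates of $T$, so the average of $w(B_\omega)$ over $g$ and $\omega$ is $\Psi(T)$. This gives \eqref{e-step}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p1}]
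Put $\delta=16^{-J}$ and define $\rho\in(1,2)$ by $\rho^{J+2}=1+\delta$. Let $R_i$ be the subgroups of $K$ given by Lemma~\ref{l-series}; they are normal in $\Gamma$. For $T\leq\Gamma$ let $n(T)$ be the least $i\geq0$ with $R_i\leq T$.

Choose $T_0\leq\Gamma$ for which $\Psi(T_0)\rho^{n(T_0)}$ is maximal, and put $n=n(T_0)$ and $\psi=\Psi(T_0)$. Comparison with the trivial subgroup gives $\rho^{h_\sigma(K)}\leq w(A)\rho^n$. Since $\rho$ is an absolute constant and $w(A)\geq2$, it suffices to prove that $n\leq2$. We assume that $n\geq3$ and find a rich chief $\sigma$-factor that is not centralized by $K$.

Define normal subgroups of $\Gamma$ by
$$
L_{-2}=R_{n-3},\quad L_{-1}=R_{n-2},\quad L_0=R_{n-1},\quad L_{i+1}=\gamma_\infty(L_i)\ \text{ for }i\geq0.
$$
Then $[L_{i+1},L_i]=L_{i+1}$ for all $i\geq-2$. The \emph{depth} of a subgroup $T$ is the least $t\geq-2$ with $L_t\leq T$. The depth of $T_0$ is at least $1$.

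Suppose that $S\leq\Gamma$ acts on a finite abelian group and that $L_{-2}\not\leq Z$. Then $n(Z)\geq n-2$, so that $n(S_j)\geq n-2-j$ by \eqref{e-chain} and \eqref{e-height}. The choice of $T_0$ yields $\Psi(S_j)\leq\rho^{j+2}\psi$. Consequently,
\begin{equation}\label{e-max}
\Psi(S_J)\leq(1+\delta)\psi\qquad\text{and}\qquad\sum_{j>I}2^{1-5j}\Psi(S_j)\leq16^{-I}\psi\quad\text{for all }I\geq J.
\end{equation}
In particular, this holds in the situation of Lemma~\ref{l-step} when $L$ is one of the $L_i$. In that situation \eqref{e-step} with $I=J$ shows that
\begin{equation}\label{e-loss}
\Psi(T)\geq(1-\varepsilon)\psi\quad\text{implies}\quad\Psi(T^\circ)\geq(1-8\varepsilon-15\delta)\psi.
\end{equation}

Let $T$ be any subgroup of depth $t\geq1$, and put $Q=L_{t-1}$. As $Q/L_t$ is nilpotent, $(T\cap Q)Q'\ne Q$. Hence replacing $T$ by $TQ'$ preserves the depth and does not decrease $\Psi$. After this replacement Lemma~\ref{l-step} applies with $Q=L_{t-1}$ and $L=L_{t-2}$. This is how the lemma is used in Steps~1 and~2.

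\medskip
\emph{Step 1: reduction to bounded depth.}
Let $T$ have depth $t\geq J+2$, and take $I=t-2$ in Lemma~\ref{l-step}. Since $L_{t-2}\not\leq Z$, we have $L_0\not\leq S_I$ by \eqref{e-chain} and \eqref{e-height}. On the other hand, $L_{t-1}\leq Z\leq S_I$. So the depth of $S_I$ is between $1$ and $t-1$. Since $T^\circ\leq S_I$, it follows from \eqref{e-step} and \eqref{e-max} that
$$
\Psi(S_I)\geq\Psi(T)-16^{-(t-2)}\psi.
$$
We start from $T_0$ and repeatedly replace $T$ by $S_I$. The depths strictly decrease, so the total loss is at most $\sum_{I\geq J}16^{-I}\psi\leq2\delta\psi$. We arrive at a subgroup $T$ of depth between $1$ and $J+1$ with $\Psi(T)\geq(1-2\delta)\psi$.

\medskip
\emph{Step 2: finding a chief $\sigma$-factor.}
Let $T$ have depth $t\geq1$, where $Q=L_{t-1}$ and $Q'\leq T$. Choose a prime $q$ dividing $|Q:T\cap Q|$, and let $k$ be the algebraic closure of $\mathbb F_q$. If $t=1$, then $q\in\sigma$ by Lemma~\ref{l-series}. In all cases $L_{t-2}/Q$ has a normal $q$-complement $O$: this quotient is nilpotent if $t\geq2$, and Lemma~\ref{l-series} applies if $t=1$.

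The module $M=Q/Q'Q^q$ satisfies $[M,L_{t-2}]=M$. On its direct summand $C_M(O)$ the group $L_{t-2}$ induces a $q$-group, so $C_M(O)=0$. Thus $M$ has no trivial composition factors as an $L_{t-2}$-module.

Choose a non-zero homomorphism $\lambda$ from $Q$ to the additive group of $k$ that vanishes on $T\cap Q$. It belongs to the $k\Gamma$-module $M^*\otimes k$, and it is fixed by $T^\circ$ because $[Q,T^\circ]\leq T\cap Q$. Let $V$ be an irreducible quotient of the submodule generated by $\lambda$, and let $v\ne0$ be the image of $\lambda$. Then $Q$ acts trivially on $V$, while $C_V(L_{t-2})=0$. Hence $C_\Gamma(v)$ has depth $t-1$ and contains $T^\circ$.

We apply this construction to the subgroup from Step~1, then to the resulting subgroup $C_\Gamma(v)$, and so on, until the depth is $0$. This takes at most $J+1$ applications. From now on $q,k,V,v$ refer to the last of them, and $T_1=C_\Gamma(v)$. Thus $q\in\sigma$ and $L_{-1}\not\leq T_1$.

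The module $V$ is a constituent of $W^*\otimes k$ for a chief $q$-factor $W$ of $\Gamma$ lying in $L_0$. The factor $W$ is not centralized by $K$. Since $W^*\otimes k$ is a direct sum of Galois conjugates of $V$, we have $\tau_A(W)/\dim W=\tau_A(V)/\dim V$. It remains to prove that
\begin{equation}\label{e-goal}
\tau_A(V)\geq\frac{\dim V}{4|A|^3}.
\end{equation}

\medskip
\emph{Step 3: passing to a homogeneous component.}
Among the normal subgroups $Q$ of $\Gamma$ such that $Q\leq L_{-1}$ and $Q=[Q,L_{-2}]\not\leq T_1$, choose a minimal one. This is possible because $L_{-1}$ is such a subgroup. The series $Q'\geq[Q',L_{-2}]\geq[Q',L_{-2},L_{-2}]\geq\cdots$ stabilizes at a proper subgroup $Q_1$ of $Q$, and $Q_1\leq T_1$ by minimality. Since $Q\leq\gamma_\infty(L_{-2})$, the three subgroup lemma gives $[Q',Q]\leq Q_1\leq T_1$.

So Lemma~\ref{l-step} applies to $T_1$, $Q$, and $L_{-2}$. Put $T_2=\bigcap_{x\in Q}T_1^x$. Between Step~1 and $T_2$, implication \eqref{e-loss} is used at most $J+2$ times, starting from $\varepsilon=2\delta$. Each time $\varepsilon+3\delta$ is multiplied by at most $8$. As $5\delta\cdot8^{J+2}=320\cdot2^{-J}<1/8$, we obtain
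\begin{equation}\label{e-t2}
\Psi(T_2)\geq\tfrac78\psi.
\end{equation}

The group $T_2$ fixes every vector of the $kQ$-submodule $U$ generated by $v$. By Clifford's theorem $V$ has a homogeneous $kQ$-component $X$ with $U\cap X\ne0$. Let $E$ be the image of $Q$ in $GL(X)$. The normal subgroup $[Q',Q]$ fixes $v$, so it acts trivially on $V$, while $Q$ does not. Therefore $E\ne1$ is nilpotent of class at most $2$. Since $X$ is homogeneous, $E$ is a $q'$-group with scalar centre.

For the rest of the proof $S$ is the stabilizer of $X$ in $\Gamma$, and the notation $Z$, $S_j$, $\|\cdot\|$ refers to its action on $Y=E/Z(E)$. If we had $L_{-2}\leq Z$, then $E=[E,L_{-2}]$ would be scalar, and then $E=[E,L_{-2}]=1$. Hence $L_{-2}\not\leq Z$, and \eqref{e-max} holds.

As $T_2$ fixes the vectors of $U\cap X$, we have $T_2\leq S$. The subgroup $[Q,T_2]$ of $Q$ acts trivially on the $kQ$-module $U\cap X$, and therefore on $X$. Thus $T_2$ centralizes $E$; in particular, $T_2\leq Z$.

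\medskip
\emph{Step 4: counting trivial composition factors.}
For $g\in\Gamma$ put
$$
B=A^g\cap S,\qquad B_j=A^g\cap S_j,\qquad D=A^g\cap T_2.
$$
Call $g$ \emph{good} if $D=B_J$ and $w(D)\geq2^{-5j}w(B_j)$ for all $j>J$. If $g$ is not good, then
$$
w(D)\leq\bigl(w(B_J)-w(D)\bigr)+\sum_{j>J}2^{-5j}w(B_j).
$$
The right-hand side is non-negative for all $g$. Hence, by \eqref{e-max} and \eqref{e-t2},
$$
\frac1{|\Gamma|}\sum_{g\text{ good}}w(D)\geq2\Psi(T_2)-\Psi(S_J)-\sum_{j>J}2^{-5j}\Psi(S_j)\geq\Bigl(\frac34-2\delta\Bigr)\psi\geq\frac12.
$$
It follows that the proportion of good elements is at least $1/(2|A|)$.

Let $g$ be good. Then $D=B\cap Z=B\cap S_3$ is normal in $B$. The subspace $X_0=C_X(D)$ is a module for $B/D$, and it is $E$-invariant because $D$ centralizes $E$. Applying Lemma~\ref{l-count}(b) to each $B_j$ with $j>J$ we obtain
$$
\sum_{1\ne bD\in B/D}2^{-\|b\|/2}\leq\sum_{j>J}2^{-5j}\leq\frac12.
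$$
Let $\beta$ be the Brauer character of $X_0$, and let $\Phi$ be the character of the projective cover of the trivial $k[B/D]$-module. By the orthogonality relations, $\tau_B(X_0)=|B/D|^{-1}\sum\beta(b)\overline{\Phi(b)}$, where the sum is over the $q'$-elements of $B/D$. These can be represented by $q'$-elements of $B$, and $|\Phi(b)|\leq\Phi(1)$. Now Lemma~\ref{l-char} gives
\begin{equation}\label{e-local}
\tau_B(X)\geq\tau_B(X_0)\geq\frac{\Phi(1)\dim X_0}{2|B/D|}\geq\frac{\dim X_0}{2|A|}.
\end{equation}

Call a homogeneous $kQ$-component $X'$ of $V$ good if $X'=Xg^{-1}$ for some good $g$. Its stabilizer $A_{X'}$ in $A$ is then $B^{g^{-1}}$. The subspace $X_0'=X_0g^{-1}$ is equal to $C_{X'}(A\cap Z^{g^{-1}})$, so it depends only on $X'$, since $Z$ is normal in $S$. Let $V_0$ be the direct sum of the $X_0'$ over all good components. Fix $0\ne u\in U\cap X$. Then $ug^{-1}\in V_0$ for every good $g$, and so $\dim V_0\geq\dim V/(2|A|)$ by Lemma~\ref{l-orbit}.

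As an $A$-module, $V$ is the direct sum of the modules induced from the $A_{X'}$-modules $X'$, one for each $A$-orbit of components. Each trivial composition factor of $X'$ induces a permutation module, which has a trivial composition factor. The orbits have length at most $|A|$. Hence by \eqref{e-local}
$$
\tau_A(V)\geq\frac1{|A|}\sum_{X'}\tau_{A_{X'}}(X')\geq\frac{\dim V_0}{2|A|^2}\geq\frac{\dim V}{4|A|^3}.
$$
This is \eqref{e-goal}. So $W$ is a rich chief $\sigma$-factor not centralized by $K$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
In this proof ``bounded'' means $(|A|,r)$-bounded. Put $h_0=c_0\log_2w(A)$. Let $W$ be an $A$-invariant elementary abelian $\sigma$-section of $G$. Its radical series as an $A$-module has at most $|A|$ factors. These are completely reducible, so each has at most $r$ trivial summands. Thus
\begin{equation}\label{e-tau}
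\tau_A(W)\leq r|A|.
\end{equation}
In particular, rich chief $\sigma$-factors have dimension at most $4r|A|^4$. Let $K$ be the intersection of their centralizers in $G$. Then $h_\sigma(K)\leq h_0$ by Proposition~\ref{p1}. If $r=0$, there are no such factors, so $K=G$ and we are done.

For every rich chief $\sigma$-factor $W$, the group $G/C_G(W)$ is a completely reducible soluble linear group of bounded degree. By Mal'cev's theorem \cite[Ch.~3]{weh} it has an abelian normal subgroup of bounded index. Let $L$ be the intersection of the inverse images of the Fitting subgroups of all these groups. Then $L$ is normal in $\Gamma$, the group $L/K$ is nilpotent, and $G/L$ is a subdirect product of groups of bounded order.

It follows that $G/L$ has bounded exponent and bounded derived length. So it has a characteristic series of bounded length with elementary abelian factors. Refine this series so that its factors become chief factors of $\Gamma$. By \eqref{e-tau}, only boundedly many of them are rich $\sigma$-factors. These have bounded order, as both their dimensions and their exponents are bounded. Hence their common centralizer $M/L$ in $G/L$ has bounded index.

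By the Jordan--H\"older theorem $M/L$ centralizes all rich chief $\sigma$-factors of $\Gamma/L$. Proposition~\ref{p1} applied to $G/L$ gives $h_\sigma(M/L)\leq h_0$, whence $h_\sigma(M)\leq2h_0+1$. We take for $H$ the largest normal subgroup of $G$ with $h_\sigma(H)\leq2h_0+1$. It is characteristic and contains $M$. Finally, $\log_2w(A)\leq\log_2|A|$, and $\log_2w(A)=\alpha(A)$ if $A$ is nilpotent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
Here $G$ is only assumed to be $p$-soluble. Let $R$ be its soluble radical. We apply Theorem~\ref{t1} to $R$ with $\sigma=p'$ and $r=\lfloor\log_2m\rfloor$, noting that $h(H)\leq2h_{p'}(H)+1$ for any soluble group $H$. It remains to show that $|G:R|$ is $(p^n,m)$-bounded, and that $G=R$ if $m=1$.

The socle $N$ of $G/R$ is a direct product of non-abelian simple $p'$-groups. The group $C_N(A)$ is isomorphic to the direct product of the groups $C_S(N_A(S))$, where $S$ runs over representatives of the $A$-orbits of simple factors. We use the description of coprime automorphisms of simple groups provided by the classification \cite{gls}. Either $N_A(S)$ centralizes $S$, or $S$ is a group of Lie type ${}^dX_l(q^e)$ on which $N_A(S)$ induces a group of field automorphisms of order $e\leq p^n$, with centralizer containing ${}^dX_l(q)$. In both cases the centralizer has even order.

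By hypothesis, the elementary abelian subgroups of $C_N(A)$ have order at most $m$. Hence there are at most $\log_2m$ orbits. For the same reason the degrees of the alternating factors, and the Lie ranks and field orders of the factors of Lie type, are $(p^n,m)$-bounded. Thus $|N|$ is $(p^n,m)$-bounded, and $N=1$ if $m=1$. The result follows, since $G/R$ embeds in ${\rm Aut}\,N$.
\end{proof}

\section{Nilpotent groups of automorphisms}

In this section a finite nilpotent group $A\ne1$ acts on a finite soluble group $G$, and $\pi$ is the set of primes dividing $|A|$. For $p\in\pi$ we write $A=A_p\times A_{p'}$. We assume that $h(C_G(A))\leq h$ and that the Sylow $p$-subgroups of $C_G(A)$ have rank at most $r$ for all $p\in\pi$. ``Bounded'' now means $(|A|,r,h)$-bounded. To apply Theorem~\ref{t1} we need to transfer these hypotheses to quotients.

\begin{lemma}\label{l-lift}
\begin{itemize}
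\item[\rm (a)] If $P$ is an $A$-invariant $p$-subgroup of $G$ with $p\in\pi$, then $C_P(A_{p'})$ has bounded rank, and is trivial if $r=0$.
\item[\rm (b)] Let $N$ be an $A$-invariant normal subgroup of $G$ that is either a $\pi'$-group or a $p$-group with $p\in\pi$. Then the Fitting height of $C_{G/N}(A)$ and the ranks of its Sylow subgroups for the primes in $\pi$ are bounded. If $r=0$, then $C_{G/N}(A)=C_G(A)N/N$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $P_0=C_P(A_{p'})$. Then $C_{P_0}(A_p)\leq C_G(A)$, so $P_0=1$ if $r=0$. Let $M$ be a maximal abelian normal subgroup of the $p$-group $P_0A_p$. The $\mathbb F_pA_p$-module $\Omega_1(M\cap P_0)$ has socle of dimension at most $r$, so it embeds in a free module of rank $r$. Hence $M$ has bounded rank. The group $P_0A_p/M$ acts faithfully on $M$. It is well known that the rank of a $p$-group of automorphisms of an abelian $p$-group is bounded in terms of the rank of the latter. So $P_0$ has bounded rank.

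(b) If $N$ is a $\pi'$-group, then $C_{G/N}(A)=C_G(A)N/N$ by coprimeness. Let $N$ be a $p$-group. Write $C/N=C_{G/N}(A)$, and put $C_1=C_C(A_{p'})$ and $P=C_1\cap N$. Then $C=C_1N$ by coprimeness, and $[C_1,A]\leq P$. If $r=0$, then $P=1$ by (a), so $C_1=C_G(A)$.

In general $P$ has bounded rank by (a), and $p\leq|A|$. So the centralizer $C_2$ in $C_1$ of the Frattini quotient of $P$ has bounded index in $C_1$. A $p'$-element $x\in C_2$ centralizes $P$. The subgroup $P\times\langle x\rangle$ is $A$-invariant, hence so is $\langle x\rangle$, and $[x,A]\leq P\cap\langle x\rangle=1$. Thus $O^p(C_2)\leq C_G(A)$. This bounds the Fitting height of $C/N$ and the ranks of its Sylow $q$-subgroups for $q\in\pi\setminus\{p\}$. Finally, a Sylow $p$-subgroup $P_1/N$ of $C/N$ is the image of $C_{P_1}(A_{p'})$, which has bounded rank by (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
There is nothing to prove if $A=1$, so we keep the notation of this section.

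(a) Here $r=0$. By Lemma~\ref{l-lift} and induction along a chief series of $GA$, the centralizer of $A$ is a $\pi'$-group in every $A$-invariant quotient of $G$. It also follows that, for $p\in\pi$, the group $A_{p'}$ has no non-trivial fixed points on the chief $p$-factors of $GA$ in $G$. Hence it has none on any $A$-invariant $p$-section of $G$. Theorem~\ref{t1} gives $h_\pi(G)\leq c_1\alpha(A)$ for an absolute constant $c_1$.

We claim that $G$ has an $A$-invariant Hall $\pi'$-subgroup. Let $N\leq G$ be a minimal normal subgroup of $GA$. By induction on $|G|$ we can assume that $G/N$ is a $\pi'$-group and that $N$ is a $p$-group with $p\in\pi$. Then $N$ permutes the Hall $\pi'$-subgroups of $G$ transitively. By Glauberman's lemma \cite[Ch.~13]{isa76}, those normalized by $A_{p'}$ form a single non-empty orbit of $C_N(A_{p'})=1$. So $A_{p'}$ normalizes exactly one of them, and this one is $A$-invariant.

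Let $G_{\pi'}$ be an $A$-invariant Hall $\pi'$-subgroup, and $G_\pi$ any Hall $\pi$-subgroup. Casolo, Jabara, and Spiga \cite[Lemma~4.1]{cjs} proved that every finite soluble group satisfies
$$
h(G)\leq h(G_{\pi'})+h(G_\pi)+2l_\pi(G),
$$
where $l_\pi(G)$ is the $\pi$-length. Both $h(G_\pi)$ and $l_\pi(G)$ are at most $h_\pi(G)$. Applying \eqref{e-tur} to $G_{\pi'}$ we obtain $h(G)\leq h(C_G(A))+(2+3c_1)\alpha(A)$.

(b) Let $t$ be the integer part of the bound for $h_\pi(H)$ in Theorem~\ref{t1}; it depends only on $A$. Let $G_0$ and $G_1$ be the largest normal subgroups of $G$ with $h_\pi(G_0)\leq t$ and $h_\pi(G_1)\leq t+1$. Then $G_1$ has a characteristic series of bounded length in which each factor is a $\pi'$-group or a $p$-group with $p\in\pi$.

Applying Lemma~\ref{l-lift} boundedly many times, we see that the centralizer of $A_{p'}$ in each $p$-factor of this series has bounded rank. An $A$-invariant elementary abelian $p$-section $W$ of $G_1$, where $p\in\pi$, has a series of bounded length whose factors are $A$-isomorphic to sections of these $p$-factors. By coprimeness $C_W(A_{p'})$ has bounded rank, and hence so does $C_W(A)$.

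By Theorem~\ref{t1} applied to $G_1$, the index $|G_1:G_0|$ is bounded. The Fitting subgroup of $G/G_0$ lies in $G_1/G_0$ and contains its own centralizer. Therefore $|G:G_0|$ is bounded too.

Thus $G$ itself has a characteristic series of bounded length in which each factor is a $\pi'$-group or a $p$-group with $p\in\pi$. By Lemma~\ref{l-lift}(b), the centralizer of $A$ in each factor has bounded Fitting height. Then each $\pi'$-factor has bounded Fitting height by \eqref{e-tur}, and hence $h(G)$ is bounded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c2}]
We apply Theorem~\ref{t2}(b) to the action of $A$ by conjugation on the finite subgroups containing it. This gives a common bound for the Fitting heights of all finite subgroups of $G$. The usual inverse limit argument \cite[\S\,1.K]{kw} produces the required series.
\end{proof}

\end{document}
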